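\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Work-Efficient Parallel Derandomization, Simplified:\\ Optimal Concentrations via Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Ghaffari and Grunau [STOC'24] that the Chernoff and Hoeffding bounds can be derandomized in parallel with near-linear work.

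Given a real $m\times n$ matrix $A$ with rows $a_1,\dots,a_m$, our deterministic algorithm finds $\chi\in\{-1,1\}^n$ with $|\ip{a_i}{\chi}|\le\sqrt{2\ln(30m)}\,\|a_i\|_2$ for all $i$. It takes $\tilde O(\nnz(A)+n+m)$ work and $\poly(\log(mn))$ depth. This is the full weighted theorem, now with the leading constant of Hoeffding's inequality. The results for set balancing and lattice approximation follow from it.

The original proof builds on an earlier parallel partitioning theorem, multiplicative weights, and a hierarchy of lemmas that isolate heavy coefficients. Ours uses none of these. We first color the columns with unit vectors of polylogarithmic dimension, by coloring two halves recursively and rotating one against the other. We then use the coordinates of such vector colorings as the steps of a polarizing walk, along which the usual pessimistic estimator grows by only a constant factor.
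\end{abstract}

\tableofcontents

\section{Introduction}
Ghaffari and Grunau~\cite{GG24} showed that a deterministic parallel algorithm with near-linear work can match the Chernoff bound, answering a question from the 1980s~\cite{MNN94,BR89}. This paper gives a much simpler proof of their result. We begin with the benchmark problem of the area.

\paragraph{Set balancing} The input is a family $S_1,\dots,S_m\subseteq[n]$ of sets of size at most $s$. The task is to find a coloring $\chi\in\{-1,1\}^n$ for which every discrepancy $|\sum_{j\in S_i}\chi_j|$ is small. Independent random signs achieve $O(\sqrt{s\log m})$. So does the method of conditional expectations~\cite{Spe77,Rag88}, which is deterministic but decides the $n$ signs one after another.

\paragraph{Parallel model and terminology} We use the work-depth model~\cite{JaJ92}. Work counts all operations, and depth measures the longest chain of dependent ones. The notation $\tilde O$ hides factors $\poly(\log(mn))$, and a matrix $A$ is given as the list of its $\nnz(A)$ nonzero entries. Inputs are real numbers, as in~\cite{GG24}, and in the main text arithmetic operations and elementary functions have unit cost. Appendix~\ref{app:precision} checks that polylogarithmically many bits per number suffice.

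\subsection{State of the art}
The following deterministic algorithms all have polylogarithmic depth.
\begin{itemize}
\item[(1)] Motwani, Naor, and Naor~\cite{MNN94} and Berger and Rompel~\cite{BR89} reach discrepancy $O(s^{1/2+\eps}\sqrt{\log m})$ with a work overhead of $m^{\Theta(1/\eps)}$. Mahajan, Ramos, and Subrahmanyam~\cite{MRS01} and Harris~\cite{Har19} reach $O(\sqrt{s\log m})$, with work that is a polynomial of high degree.
\item[(2)] Ghaffari, Grunau, and Rozho\v{n}~\cite{GGR23} bring the work down to near-linear, at the price of an extra term $s/\poly(\log(mn))$ in the discrepancy.
\item[(3)] Ghaffari and Grunau~\cite{GG24} remove this term and also handle arbitrary weights. They use (2) to partition the variables, fix the relative signs inside each part by multiplicative weights, and recurse on the parts. For arbitrary weights, they also bucket the coefficients, construct partitions that nearly isolate the heavy ones, and carry a collision budget for each row through the recursion.
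\end{itemize}
We know of no other proof of (3). Giliberti and Harris~\cite{GH25} use it as a black box to fool automata. Recent work on removing the polylogarithmic work overhead~\cite{GG25,GJ26} concerns other problems, such as maximal independent set and hitting set.

\subsection{Our results}
We reprove the three main theorems of~\cite{GG24}, starting with set balancing.

\begin{theorem}\label{thm:unweighted}
Let $m\ge2$ and let $S_1,\dots,S_m\subseteq[n]$ have size at most $s$. A coloring $\chi\in\{-1,1\}^n$ with $|\sum_{j\in S_i}\chi_j|=O(\sqrt{s\log m})$ for all $i\in[m]$ can be computed deterministically with $\tilde O(n+m+\sum_i|S_i|)$ work and $\poly(\log(mn))$ depth.
\end{theorem}

\paragraph{Weighted set balancing} Theorem~\ref{thm:unweighted} is the special case of the next theorem in which $A$ is the incidence matrix. Our proof treats arbitrary weights directly.

\begin{restatable}{theorem}{thmWeighted}\label{thm:weighted}
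Let $m\ge2$ and $A\in\R^{m\times n}$. A coloring $\chi\in\{-1,1\}^n$ with
\[
\Big|\sum_{j=1}^n a_{ij}\chi_j\Big|\le\sqrt{2\ln(30m)\cdot\sum_{j=1}^n a_{ij}^2}\qquad\text{for all }i\in[m]
\]
can be computed deterministically with $\tilde O(\nnz(A)+n+m)$ work and $\poly(\log(mn))$ depth.
\end{restatable}

The bound in~\cite{GG24} has an unspecified constant factor. For comparison, the sequential method gives the bound above with $2m$ in place of $30m$.

\paragraph{Lattice approximation} A known reduction~\cite{MNN94} turns Theorem~\ref{thm:weighted} into a derandomization of randomized rounding. Appendix~\ref{app:lattice} gives it in full.

\begin{restatable}{theorem}{thmLattice}\label{thm:lattice}
Let $m\ge2$, $A\in[0,1]^{m\times n}$, $p\in[0,1]^n$, and $\mu_i=\sum_j a_{ij}p_j$. A vector $q\in\{0,1\}^n$ with $|\sum_j a_{ij}q_j-\mu_i|=O(\sqrt{\mu_i\log m}+\log m)$ for all $i\in[m]$ can be computed deterministically with $\tilde O(\nnz(A)+n+m)$ work and $\poly(\log(mn))$ depth.
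\end{restatable}

\subsection{Method Overview}
\paragraph{Rotations in place of signs} Suppose that two halves of the columns have been colored separately. We may negate one half before joining them, but one sign cannot suit all rows. If two rows have partial sums $(1,1)$ and $(1,-1)$, then either choice doubles the sum of squares of one of them. Much of~\cite{GG24} goes into averaging out losses of this kind.

The losses almost vanish if the colors are unit vectors in $\R^k$, for a polylogarithmic $k$. We may then apply any orthogonal matrix to one half, and a suitable one makes the two partial sums nearly orthogonal in \emph{every} row. Finding it takes two set balancing problems with only $k$ variables, which we can afford to solve sequentially. After $\log n$ levels of merging, each row has lost a factor of $1+\eps$ in total.

\paragraph{From vectors to signs} We move a fractional coloring $x$ from the center of the cube $[-1,1]^n$ toward a vertex, while tracking the standard pessimistic estimator. At each step, a vector coloring supplies $2k$ candidate moves of scale $\eps$, one for each coordinate of $\R^k$ and each sign. Their second moments are almost as good as those of independent moves. Consequently, an average candidate increases the estimator at rate $\tilde O(\eps^3/k)$ and approaches the vertices at rate $\Omega(\eps^2/k)$. We try all candidates and keep the best. For $\eps=1/\poly(\log(mn))$, we reach a vertex before the estimator has grown by more than a constant factor.

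\paragraph{Relation to earlier techniques} Merging blocks with a small variance loss per level is the plan of~\cite{GG24}, and tree-shaped merging also appears in~\cite{MRS01,GH25} and in sketching~\cite{AKK+20}. Derandomizing a walk one step at a time through second moments is the plan of~\cite{GGR23}. Walks steered by vector colorings go back to Bansal~\cite{Ban10}, with a deterministic version by Bansal and Spencer~\cite{BS13}. Our vector coloring is a one-sided Johnson--Lindenstrauss map; see~\cite{EIO02,Siv02} for earlier deterministic constructions. Flattening a vector by signs and a Hadamard matrix is due to Ailon and Chazelle~\cite{AC09}.

The step rule of our walk and its square-root progress measure come from the polarizing walks of Chattopadhyay, Hatami, Hosseini, and Lovett~\cite{CHHL19}; see~\cite{CHLT19} for the role of second-order terms in such walks. Harvey and Olver~\cite{HO14} track pessimistic estimators along the fractional points of a rounding process.

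Our contribution is the merging by rotations, which makes vector coloring work-efficient and parallel, and its use to round the estimator. None of the cited results is needed as a black box.

\section{Preliminaries: notations and tools from prior work}\label{sec:prelim}
\paragraph{Notations} We write $a_i$ for row $i$ of $A$, and similarly for other matrices. The norm $\|\cdot\|$ is Euclidean, and $\sgn(0)=1$. By adding a zero column if needed, we assume $n\ge2$. All algorithms are deterministic. The two lemmas of this section are classical~\cite{Spe77,Rag88}.

\subsection{The pessimistic estimator}
The \emph{estimator} of a matrix $\Theta\in(-1,1)^{M\times n}$ is the function on $[-1,1]^n$ given by
\[
F(x)=\sum_{i=1}^M P_i(x),\qquad\text{where}\quad P_i(x)=\prod_{j=1}^n(1+\theta_{ij}x_j)>0.
\]
It satisfies $F(0)=M$ and is affine in each coordinate. Evaluating it takes $O(\nnz(\Theta)+M)$ work and logarithmic depth.

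\begin{lemma}[Hoeffding's estimator]\label{lem:estimator}
Given $A\in\R^{m\times n}$ and $\lambda>0$, we can compute, in linear work and logarithmic depth, a matrix $\Theta\in(-1,1)^{2m\times n}$ with $2\nnz(A)$ nonzero entries and rows of norm at most $\lambda$, whose estimator has the following property. If $\chi\in\{-1,1\}^n$ and $F(\chi)\le e^{\lambda^2/2}$, then $|\ip{a_i}{\chi}|\le\lambda\|a_i\|$ for all $i\in[m]$.
\end{lemma}
\begin{proof}
Scale each nonzero row of $A$ to norm $1$. Set $\theta_{ij}=\tanh(\lambda a_{ij})$ and $\theta_{m+i,j}=-\theta_{ij}$. The norm bound follows from $|\tanh z|\le|z|$. For $\sigma=\pm1$, we have $1+\sigma\tanh z=e^{\sigma z}/\cosh z\ge e^{\sigma z-z^2/2}$. Thus, for each nonzero row,
\[
e^{\lambda^2/2}\ge P_i(\chi)\ge e^{\lambda\ip{a_i}{\chi}-\lambda^2/2},
\]
which gives $\ip{a_i}{\chi}\le\lambda$. In the same way, $P_{m+i}$ gives $-\ip{a_i}{\chi}\le\lambda$.
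\end{proof}

\subsection{Sequential derandomization}
We will apply the next lemma only to instances with polylogarithmically many columns.

\begin{lemma}[Sequential derandomization]\label{lem:sequential}
Given $A\in\R^{m\times k}$, we can compute $\chi\in\{-1,1\}^k$ with $|\ip{a_i}{\chi}|\le\sqrt{2\ln(2m)}\,\|a_i\|$ for all $i\in[m]$, using $O(mk^2)$ work and $O(k\log(2mk))$ depth.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:estimator} with $\lambda=\sqrt{2\ln(2m)}$, so that $F(0)=2m=e^{\lambda^2/2}$. Starting from $x=0$, set each coordinate in turn to the sign that makes $F$ smaller. Since $F$ is affine in that coordinate, it never increases. This takes $2k$ evaluations of $F$.
\end{proof}

\section{Vector coloring in polylogarithmic dimension}\label{sec:vector}
In this section, we solve the relaxation in which each column receives a unit vector.

\begin{theorem}[Vector coloring]\label{thm:vector}
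For all $m,n$ and $\eps\in(0,1]$, there is a dimension $k\le\poly(\log(mn)/\eps)$ for which the following holds. Given $A\in\R^{m\times n}$, we can compute unit vectors $u_1,\dots,u_n\in\R^k$ with
\[
\Big\|\sum_{j=1}^n a_{ij}u_j\Big\|^2\le(1+\eps)\|a_i\|^2\qquad\text{for all }i\in[m],
\]
using $(\nnz(A)+n+m)\poly(\log(mn)/\eps)$ work and $\poly(\log(mn)/\eps)$ depth.
\end{theorem}

The algorithm is a recursion whose merging step is the following lemma. We prove the lemma first and then return to the theorem.

\begin{lemma}[Rotation]\label{lem:rotation}
Let $k$ be a power of two. Given $v_1,w_1,\dots,v_m,w_m\in\R^k$, we can compute an orthogonal matrix $Q\in\R^{k\times k}$ with
\[
|\ip{v_i}{Qw_i}|\le\frac{2\ln(2mk)}{\sqrt k}\,\|v_i\|\,\|w_i\|\qquad\text{for all }i\in[m],
\]
using $O(mk^3)$ work and $O(k\log(2mk))$ depth.
\end{lemma}
\begin{proof}
Let $H$ be the normalized $k\times k$ Hadamard matrix, which is orthogonal and has entries $\pm1/\sqrt k$. We take $Q=D'HD$, where $D$ and $D'$ are diagonal matrices whose diagonals $d,d'\in\{-1,1\}^k$ we now choose. Put $\lambda=\sqrt{2\ln(2mk)}$ and $y_i=HDw_i$.

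Each of the $mk$ numbers $y_{it}=\sum_{t'}H_{tt'}w_{it'}d_{t'}$ is a linear form in $d$, with a coefficient vector of norm $\|w_i\|/\sqrt k$. Lemma~\ref{lem:sequential} therefore finds $d$ such that $\|y_i\|_\infty\le\lambda\|w_i\|/\sqrt k$ for all $i$.

With $d$ fixed, each of the $m$ numbers $\ip{v_i}{Qw_i}=\sum_t v_{it}y_{it}d'_t$ is a linear form in $d'$, with a coefficient vector of norm at most $\|v_i\|\,\|y_i\|_\infty$. A second call to Lemma~\ref{lem:sequential} finds $d'$ such that $|\ip{v_i}{Qw_i}|\le\lambda^2\|v_i\|\,\|w_i\|/\sqrt k$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $h=\lceil\log_2n\rceil$ and $\eta=\eps/(2h)$. Let $k$ be the least power of four with $2\ln(2mk)/\sqrt k\le\eta$, so that $k=O(\eta^{-2}\log^2(2m/\eta))$. For an interval $I$ of at most $2^\ell$ columns, we recursively construct unit vectors $(u_j)_{j\in I}$ with
\begin{equation}\label{eq:induction}
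\Big\|\sum_{j\in I}a_{ij}u_j\Big\|^2\le(1+\eta)^\ell\sum_{j\in I}a_{ij}^2\qquad\text{for all }i\in[m].
\end{equation}
The case $I=[n]$ proves the bound in the theorem, as $(1+\eta)^h\le e^{\eps/2}\le1+\eps$.

\paragraph{Algorithm} A single column receives the first standard basis vector. A longer interval is split into halves $I_1$ and $I_2$, which are colored in parallel. Let
\[
v_i=\sum_{j\in I_1}a_{ij}u_j,\qquad w_i=\sum_{j\in I_2}a_{ij}u_j.
\]
Apply Lemma~\ref{lem:rotation} to these pairs, using only the rows that have a nonzero entry in $I$. The other rows have $v_i=w_i=0$, and if all rows are of this kind we let $Q$ be the identity. Now replace $u_j$ by $Qu_j$ for every $j\in I_2$. All vectors remain unit vectors, and for every row,
\[
\|v_i+Qw_i\|^2\le\|v_i\|^2+\|w_i\|^2+2\eta\|v_i\|\,\|w_i\|\le(1+\eta)\big(\|v_i\|^2+\|w_i\|^2\big).
\]
Together with the bounds for $I_1$ and $I_2$, this gives \eqref{eq:induction}.

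\paragraph{Work and depth} Suppose the columns in $I$ contain $z$ nonzero entries, which we group by row by sorting. At most $z$ rows take part in the merge, so it costs $\tilde O((z+|I|)k^3)$ work and $\poly(k\log(mn))$ depth. There are $h$ levels, and the intervals on one level are disjoint.
\end{proof}

\section{Optimal discrepancy in polylogarithmic depth}\label{sec:rounding}
The sequential method finds a vertex with $F(\chi)\le F(0)$. In this section, we show that the same can be done in parallel up to a constant factor. Theorem~\ref{thm:weighted} will follow at once.

\begin{theorem}[Rounding the estimator]\label{thm:rounding}
Let $L\ge1$, and let $\Theta\in(-1,1)^{M\times n}$ satisfy $\|\theta_i\|^2\le L$ for all $i\in[M]$. We can compute $\chi\in\{-1,1\}^n$ with $F(\chi)\le15M$, using $(\nnz(\Theta)+n+M)\poly(L\log(Mn))$ work and $\poly(L\log(Mn))$ depth.
\end{theorem}

Following~\cite{CHHL19}, we measure how far $x\in[-1,1]^n$ is from a vertex by
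\[
\Psi(x)=\sum_{j=1}^n\sqrt{1-|x_j|}.
\]

\subsection{One step of the walk}
\begin{lemma}[One step]\label{lem:step}
Let $\Theta$ and $L$ be as in Theorem~\ref{thm:rounding}, and let $0<\eps\le1/L$. Let $k$ be the dimension that Theorem~\ref{thm:vector} provides for $M,n,\eps$, and put $\gamma=\eps^2/(8k)$. Given $x\in[-1,1]^n$, we can compute a list of $2k$ points of $[-1,1]^n$ such that a uniformly random entry $x'$ of the list satisfies
\begin{itemize}
\item[(A)] $\E[F(x')]\le(1+16\eps L\gamma)\,F(x)$, and
\item[(B)] $\E[\Psi(x')]\le(1-\gamma)\,\Psi(x)$.
\end{itemize}
This takes $(\nnz(\Theta)+n+M)\poly(\log(Mn)/\eps)$ work and $\poly(\log(Mn)/\eps)$ depth.
\end{lemma}
\begin{proof}
Define
\[
r_j=1-|x_j|\qquad\text{and}\qquad c_{ij}=\frac{\theta_{ij}r_j}{1+\theta_{ij}x_j}.
\]
The denominator is positive and at least $r_j$, so $|c_{ij}|\le|\theta_{ij}|$. In particular, $\|c_i\|^2\le L$, and the matrix $C=(c_{ij})$ has at most $\nnz(\Theta)$ nonzero entries. Apply Theorem~\ref{thm:vector} to $C$ to get unit vectors $u_1,\dots,u_n\in\R^k$. The list has one point $x'$ for each $t\in[k]$ and $\sigma\in\{-1,1\}$, namely
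\[
x'_j=x_j+\sigma\eps\,r_ju_{jt}\qquad(j\in[n]).
\]
It lies in the cube because $|x'_j-x_j|\le r_j$. The cost bounds follow from Theorem~\ref{thm:vector}.

\paragraph{Property (A)} We prove the inequality for each $P_i$ separately. Fix $i$ and let $z_{jt}=\eps c_{ij}u_{jt}$, so that $|z_{jt}|<\eps\le1$. The definition of $c_{ij}$ gives
\[
\frac{P_i(x')}{P_i(x)}=\prod_{j=1}^n(1+\sigma z_{jt}).
\]
Write
\[
Y_t=\sum_jz_{jt},\qquad V_t=\sum_jz_{jt}^2,\qquad W_t=\tfrac12\big(Y_t^2-(1-\eps)V_t\big).
\]
For $|z|<\eps$, we have $\ln(1+z)\le z-z^2/2+z^3/3\le z-(1-\eps)z^2/2$. Averaging over $\sigma$ and using $\cosh y\le e^{y^2/2}$, we get
\[
\E_\sigma\Big[\prod_j(1+\sigma z_{jt})\Big]\le\cosh(Y_t)\,e^{-(1-\eps)V_t/2}\le e^{W_t}.
\]
It remains to average over $t$. The guarantee of Theorem~\ref{thm:vector} and the fact that $\|u_j\|=1$ give, respectively,
\[
\sum_tY_t^2=\eps^2\Big\|\sum_jc_{ij}u_j\Big\|^2\le(1+\eps)\eps^2\|c_i\|^2
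\qquad\text{and}\qquad
\sum_tV_t=\eps^2\|c_i\|^2.
\]
The terms of order $\eps^2$ thus cancel in $\sum_tW_t$, and we obtain
\begin{equation}\label{eq:W}
\sum_tW_t\le\eps^3L\qquad\text{and}\qquad\sum_t|W_t|\le\eps^2L.
\end{equation}
As $\eps\le1/L\le1$, the second bound implies $|W_t|\le1$ and $\sum_tW_t^2\le\eps^4L^2\le\eps^3L$. Since $e^w\le1+w+w^2$ for $|w|\le1$, we conclude that
\[
\frac{\E[P_i(x')]}{P_i(x)}\le\frac1k\sum_te^{W_t}\le1+\frac{2\eps^3L}{k}=1+16\eps L\gamma.
\]

\paragraph{Property (B)} For each $j$, we have
\[
1-|x'_j|\le1-\sgn(x_j)x'_j=r_j\big(1-\sigma\sgn(x_j)\eps u_{jt}\big).
\]
For $|z|\le1$, squaring both sides shows that $\frac12(\sqrt{1+z}+\sqrt{1-z})\le1-z^2/8$. Averaging first over $\sigma$ and then over $t$ gives
\[
\E\Big[\sqrt{1-|x'_j|}\Big]\le\sqrt{r_j}\cdot\frac1k\sum_t\Big(1-\frac{\eps^2u_{jt}^2}{8}\Big)=(1-\gamma)\sqrt{r_j}.
\]
Summing over $j$ proves (B).
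\end{proof}

\subsection{The complete walk}
\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Set $\eps=1/(32L\ln(6n))$, take $\gamma$ from Lemma~\ref{lem:step}, and let $T=\lceil\ln(6n)/\gamma\rceil\le2\ln(6n)/\gamma$. We combine the two objectives into the potential
\[
\Phi_\tau(x)=\frac{F(x)}{M}+(1-\gamma)^{-\tau}\,\frac{\Psi(x)}{n}.
\]

\paragraph{Algorithm} Start at $x^0=0$. For $\tau=1,\dots,T$, apply Lemma~\ref{lem:step} to $x^{\tau-1}$, evaluate $\Phi_\tau$ at the $2k$ points of the list, and let $x^\tau$ be a minimizer. Output the vector $\chi$ with $\chi_j=\sgn(x^T_j)$. Since $1/\eps$, $k$, and $T$ are all at most $\poly(L\log(Mn))$, the work and depth are as claimed.

\paragraph{Analysis} The minimum is at most the average, so (A) and (B) give $\Phi_\tau(x^\tau)\le(1+16\eps L\gamma)\Phi_{\tau-1}(x^{\tau-1})$. We have $\Phi_0(0)=2$ and $16\eps L\gamma T\le1$. Hence the final point $x=x^T$ satisfies $\Phi_T(x)\le2e$, which implies
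\[
F(x)\le2eM\qquad\text{and}\qquad\Psi(x)\le2en\,e^{-\gamma T}\le2e/6<1.
\]
With $r_j=1-|x_j|$, it follows that $\sum_jr_j\le\Psi(x)<1$.

To compare $F(\chi)$ with $F(x)$, note that $\chi_j=x_j+\chi_jr_j$. We claim that
\[
1+\theta_{ij}\chi_j\le(1+\theta_{ij}x_j)(1+r_j).
\]
If $\theta_{ij}\chi_j\le0$, the left side is at most $1+\theta_{ij}x_j$. Otherwise $\theta_{ij}x_j\ge0$, and the left side is at most $1+\theta_{ij}x_j+r_j$. The claim holds in both cases. Multiplying over $j$ and summing over $i$ gives
\[
F(\chi)\le e^{\sum_jr_j}F(x)\le2e^2M<15M.\qedhere
\]
\end{proof}

We can now finish the proof of the main theorem, restated here.

\thmWeighted*
\begin{proof}
Let $\lambda=\sqrt{2\ln(30m)}$, and let $\Theta$ be the matrix from Lemma~\ref{lem:estimator}. Theorem~\ref{thm:rounding}, with $M=2m$ and $L=\lambda^2=O(\log m)$, finds within the stated work and depth a coloring with $F(\chi)\le30m=e^{\lambda^2/2}$. By Lemma~\ref{lem:estimator}, $|\ip{a_i}{\chi}|\le\lambda\|a_i\|$ for all $i\in[m]$.
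\end{proof}

\appendix

\section{Lattice Approximation}\label{app:lattice}
We follow the bit-by-bit rounding of Motwani, Naor, and Naor~\cite{MNN94}, which is also the route taken in~\cite{GG24}.

\thmLattice*
\begin{proof}
Let $B=\lceil\log_2n\rceil$ and $\lambda=\sqrt{2\ln(30m)}$. We build vectors $p^B,\dots,p^0\in[0,1]^n$, where the entries of $p^b$ are multiples of $2^{-b}$, and output $q=p^0$.

To get $p^B$, round each entry of $p$ down. This changes each $\ip{a_i}{p}$ by at most $1$. Given $p^b$ with $b\ge1$, let $J$ be the set of coordinates that are odd multiples of $2^{-b}$. Apply Theorem~\ref{thm:weighted} to the columns in $J$. Set $p^{b-1}_j=p^b_j+2^{-b}\chi_j$ for $j\in J$, and leave the other entries unchanged. In total, there are $B$ calls to Theorem~\ref{thm:weighted}.

Fix a row $i$ and let $E=\max_b|\ip{a_i}{p^b}-\mu_i|$. In stage $b$, every $j\in J$ has $p^b_j\ge2^{-b}$, so
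\[
\sum_{j\in J}a_{ij}^2\le\sum_{j\in J}a_{ij}\le2^b\ip{a_i}{p^b}\le2^b(\mu_i+E).
\]
That stage therefore changes the value of row $i$ by at most $2^{-b/2}\lambda\sqrt{\mu_i+E}$. Since $\sum_{b\ge1}2^{-b/2}<3$, we get
\[
E\le1+3\lambda\sqrt{\mu_i}+3\lambda\sqrt E\le1+3\lambda\sqrt{\mu_i}+\tfrac92\lambda^2+\tfrac12E.
\]
Hence $E\le2+6\lambda\sqrt{\mu_i}+9\lambda^2=O(\sqrt{\mu_i\log m}+\log m)$.
\end{proof}

\section{Finite precision}\label{app:precision}
Suppose that the entries of $A$ are rationals with $\poly(\log(mn))$ bits. We check that Theorem~\ref{thm:weighted} holds, with the same bound, when all numbers have $\poly(\log(mn))$ bits. In Section~\ref{sec:rounding}, round $\eps$ down to a power of two. Let $\nu$ be a power of two of order $(mn)^{-K}$, for a large constant $K$. We approximate in three places.

\begin{itemize}
\item[(1)] \emph{The entries of $\Theta$.} In Lemma~\ref{lem:estimator}, replace $\theta_{ij}$ by a multiple of $\nu$ that lies between $0$ and $\theta_{ij}$ and is within $2\nu$ of $\theta_{ij}$. Row norms do not grow. A factor $1+\theta_{ij}\chi_j$ below $1$ does not decrease, and any other factor retains at least a $1-2\nu$ fraction of its value.

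\item[(2)] \emph{Comparisons of potentials.} The values of $F$ and $\Phi_\tau$ are obtained from exactly known nonnegative numbers by sums, products, quotients, and square roots. There is no cancellation, so floating-point arithmetic with $\poly(\log(mn))$ bits evaluates them to relative error $\nu$. Choosing the apparent minimizer loses a factor of at most $1+3\nu$ per step.

\item[(3)] \emph{The entries of $C$.} In Lemma~\ref{lem:step}, pass to Theorem~\ref{thm:vector} the entries $c_{ij}$ rounded toward zero to multiples of $\nu$, and use accuracy $\eps/2$, with $k$ chosen accordingly. The exact entries then satisfy $\|\sum_jc_{ij}u_j\|\le\sqrt{1+\eps/2}\,\|c_i\|+n\nu$. Hence $\|\sum_jc_{ij}u_j\|^2\le(1+\eps/2)\|c_i\|^2+\eps L/2$, which still implies both bounds in \eqref{eq:W}.
\end{itemize}

Items (1) and (2) multiply the bounds on the potentials by $1+O((n+k+T)\nu)$. In Lemmas~\ref{lem:sequential} and~\ref{lem:rotation}, we absorb this by using $\ln(3m)$ and $\ln(3mk)$ in place of $\ln(2m)$ and $\ln(2mk)$, which changes $k$ by a constant factor. In Section~\ref{sec:rounding}, it is absorbed by the slack in $2e<6$ and $2e^2<15$.

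The vectors $u_j$ and the points $x^\tau$ are computed exactly. The matrix $H$ is dyadic because $k$ is a power of four, so each level of the recursion adds $O(\log k)$ bits to the entries of $u_j$. Each of the $T$ steps of the walk then adds $O(\log n\log k+\log(1/\eps))$ bits to the entries of $x$. All lengths remain polylogarithmic.

\end{document}
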